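# Nonuniform asymmetric exclusion process: Exact law of the domain wall and selection among bottlenecks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with proofs, the large-size stationary state of an open totally asymmetric simple exclusion process (TASEP) with a slowly varying hopping rate $q(x)$ when two bottlenecks compete. The position of the domain wall has density proportional to $\Delta(x)\exp[-\kappa\int^x\Delta]$, where $\Delta$ is the local wall height. Its motion is a reflected Brownian motion in the coordinate $\int^x\Delta$. On the coexistence line of the low and high density phases we obtain $\kappa$ in closed form. We also show that a minimum of $q$ of order $p$ carries an excess current $L^{-p/(p+1)+o(1)}$, and that among several global minima the flattest fixes the maximal current profile. These results replace the earlier approximate wall envelopes and correct several conclusions drawn from mean-field theory.

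## I. Introduction

The open TASEP is a basic model of driven transport in one dimension. With uniform rates it has low density (LD), high density (HD) and maximal current (MC) phases [1]. On the LD-HD line it supports a delocalised domain wall (DDW), usually described as a random walker [2]. The uniform distribution of this wall is now a theorem [3], with sharp error bounds [4]. Those proofs use exact forms of the stationary measure, which are unavailable for site-dependent rates.

For a slowly varying rate $q(x)$, mean-field and hydrodynamic arguments give the current and two density branches [5–7]. They do not say where the profile switches branch when several bottlenecks allow the same current. Reference [6] predicts a jump between consecutive global minima of $q$. Mukherjee and Basu [8], building on Ref. [9], treated the problem with a phenomenological Fokker-Planck equation. They proposed a wall distribution proportional to $\Delta^2$ and an envelope whose slope is proportional to that distribution. They also proposed a discontinuous MC profile for a continuous $q$, DDWs on the LD-MC and HD-MC lines, and a pair of DDWs at the triple point.

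Here we work with the stochastic model itself. Our main results are the following.

(i) We find the finite-size current through a power-law minimum of $q$ up to a factor $L^{o(1)}$. We prove that the flattest global minimum selects the MC profile (Theorem 1).

(ii) For any two competing bottlenecks we obtain the limiting motion, distribution and envelope of the wall (Theorem 2). They depend on one parameter $\kappa$. The wall is never pinned strictly between the bottlenecks.

(iii) We compute $\kappa$ on the LD-HD line (Theorem 3). It is generally nonzero even when the mean-field currents balance exactly.

(iv) We deduce that there is no DDW on the mean-field LD-MC and HD-MC lines, and that there is one wall, rather than two, at the triple point.

We use the variational description of the TASEP [10]. The picture of its phases as a polymer attracted by competing walls is due to Krug and Tang [11]; Ref. [12] uses last passage percolation on the uniform coexistence line. Formula (6) below is a stochastic version of a familiar representation in weak KAM theory, and the reflection argument is modelled on finite-buffer queues [13].

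Section II defines the model. Section III treats the stationary densities and Section IV the domain walls. We conclude in Section V.

## II. Model

The lane has sites $1,\dots,L$ with occupations $n_i\in\{0,1\}$. Bond $i$ joins sites $i$ and $i+1$, and bonds $0$ and $L$ are the entry and exit. Particles hop to the right, subject to exclusion, with rates
$$r_0=\alpha_Lq(0),\qquad r_i=q(i/L)\quad(0<i<L),\qquad r_L=\beta_Lq(1),$$
where $\alpha_L\to\alpha$ and $\beta_L\to\beta$ in $(0,1]$. The function $q$ lies between a positive constant and $1$. It is continuous apart from finitely many interior jumps, where it takes the smaller one-sided limit. We label bonds either by $i$ or by $x=i/L$.

With $\chi(\rho)=\rho(1-\rho)$, put
$$J_{\rm in}=q(0)\chi(\min(\alpha,\tfrac12)),\quad J_{\rm out}=q(1)\chi(\min(\beta,\tfrac12)),\quad J=\min(J_{\rm in},J_{\rm out},q_{\min}/4),$$
$$\Delta(x)=\sqrt{1-\frac{4J}{q(x)}},\qquad \rho_\pm=\frac{1\pm\Delta}2,\qquad d(x,y)=\Big|\int_x^y\Delta\Big|.\tag{1}$$

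The *bottlenecks* $x_k$ are the points where $q=4J$, together with $0$ if $J_{\rm in}=J$ and $1$ if $J_{\rm out}=J$. We assume there are finitely many.

A *cell* of $x_k$ is the TASEP formed by the bonds in a fixed closed interval that is a neighbourhood of $x_k$ in $[0,1]$ and contains no other bottleneck. Each bond keeps its rate, and the outermost bonds act as entry and exit. Let $c_k$ be the stationary current of the cell. Let $\sigma_k^2$ be the long-time variance per unit time of the number of particles it transmits. By Lemma 2 below, the choice of cell is immaterial.

Convergence of the *profile* to $\rho$ means that $L^{-1}\sum_{i\le xL}n_i\to\int_0^x\rho$, uniformly in $x$ and in law. Mean profiles are understood in the same coarse-grained sense.

We use three known results for uniform lanes with unit bulk rate.

**(F1)** [1] On $n$ sites, the current tends to $\chi(\min(\alpha,\beta,\frac12))$. It equals $\frac{n+2}{4n+2}$ for $\alpha=\beta=1$, and $\frac{n+1}{4n+2}$ for $\alpha=1$, $\beta=\frac12$. For $\alpha+\beta=1$ the stationary state is Bernoulli$(\alpha)$. For $\alpha+\beta>1$ its weights are $\langle W|\prod_i[n_i\mathsf D+(1-n_i)\mathsf E]|V\rangle$, where
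$$\mathsf D=\mathsf E^{T}=1+\sum_{m\ge0}|m\rangle\langle m+1|,\qquad \langle W|=\sum_m\xi^m\langle m|,\qquad |V\rangle=\sum_m\zeta^m|m\rangle,$$
with $\xi=(1-\alpha)/\alpha$ and $\zeta=(1-\beta)/\beta$. For $\alpha=\beta=1$ their sum is the Catalan number $C_{n+1}$.

**(F2)** [14,15] On $\mathbb Z$, start the height defined in Section III A from $H(i,0)=|i|$. For $v<1$ and $\gamma>0$ there is $b>0$ such that, for large $t$ and $|i|\le vt$,
$$\Pr\big(|H(i,t)-t/2-i^2/(2t)|>t^{1/3+\gamma}\big)\le e^{-t^b}.$$

**(F3)** For $\alpha=1-\beta<\frac12$, the variance $\sigma^2$ tends to $\chi(\alpha)(1-2\alpha)$ as $n\to\infty$ [16], and the mixing time is $O(n)$ [12,17].

## III. Steady state densities

### A. Heights and paths

Define heights on bonds by $H(i)-H(i-1)=1-2n_i$, with $H(i)$ rising by $2$ at each hop across bond $i$. Give each bond a Poisson clock. A ring replaces $H(i)$ by one plus the smallest height on a neighbouring bond.

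A *path* $\pi$ runs backward in time. It stays at a bond until it meets a ring of that bond, and must then step to a neighbouring bond. Its *cost* $|\pi|$ is its number of steps. Iterating the update rule gives
$$H(i,t)=\min_{\pi:\,\pi(t)=i}\big[H(\pi(s),s)+|\pi|\big].\tag{2}$$
We call a minimiser a *geodesic*, and any height evolution a *solution*. Let $G(y,s;x,t)$ be the solution started at time $s$ from the wedge $|i-yL|$. Four properties will be used repeatedly.

**(P1)** The cost of a path is at least the difference of any solution between its endpoints. Equality holds on every piece of a geodesic of that solution. The inequality persists for solutions driven by thinned clocks, since their height is constant while the path waits and changes by at most $1$ per step.

**(P2)** Heights increase with the initial data, with the rates, and when bonds are removed from the ends of the lane. Every solution satisfies $H(x,t)\le H(y,s)+G(y,s;x,t)$. Thus $G$ is subadditive. It is also 1-Lipschitz in both bonds.

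**(P3)** For deterministic initial data and bounded rates,
$$\Pr\big(|H(i,t)-\mathbb EH(i,t)|>z\big)\le2e^{-z^2/[C(t+z)]}.$$
Indeed, raising one height by $2$ changes the minimum (2) by at most $2$, and only if all geodesics pass through that bond at that time. So the jumps that the different bonds can cause in the Doob martingale of $H(i,t)$ are nonnegative and sum to at most $2$. Freedman's inequality [18] gives the bound.

**(P4)** On a lane with $n$ bonds and current $c$, let $\Phi(H)=\lim_{t\to\infty}[\mathbb E_HH(i,t)-2ct]$. Then $\Phi-2ct$ is a martingale along solutions. By (P2), $\Phi-H(i)$ is a function of the occupations with oscillation $O(n)$. Let $w_j$ be the increase of $\Phi$ at a ring of bond $j$. As in (P3), $w_j\ge0$ and $\sum_jw_j\le2$. Moreover
$$\sum_jr_jw_j=2c,\qquad 4\sigma^2=\Big\langle\sum_jr_jw_j^2\Big\rangle,\qquad\text{whence}\qquad \frac{c^2}{\sum_jr_j}\le\sigma^2\le c.\tag{3}$$

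A statement holds *with overwhelming probability* (w.o.p.) if it holds for all bonds and all times up to any fixed power of $L$, outside an event of probability smaller than every power of $1/L$. Union bounds over integer times suffice, because w.o.p. no clock rings more than $\log^2L$ times in unit time. Likewise, w.o.p. a path of duration $\tau$ stays within $C\tau+\log^2L$ bonds of its start.

Put $\tau_0=L^{1/10}$, and fix $r>0$ and $|u|<1$. Consider paths from bond $i$ back to bond $j$, of duration $\tau\ge\tau_0$, that visit only bulk rates at least $r$. If they visit the entry or exit, let those rates be at least $r(1-u)/2$ and $r(1+u)/2$ respectively. Then w.o.p.
$$|\pi|\ge\tfrac r2(1-u^2)\tau+u(i-j)-o(\tau).\tag{4}$$
To see this, apply (P1) to the stationary Bernoulli solution with bulk rate $r$ and density $(1-u)/2$. The first two terms are its mean increment. The fluctuations are $o(\tau)$ by (P3), since its initial heights are within $\tau^{2/3}$ of a straight line over the range of the path.

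### B. Bounds on paths

**Lemma 1.** *For $\delta,\varepsilon>0$ there are $g>0$ and $C<\infty$ such that w.o.p.:*

*(a) Every path from $(x,t)$ to $(y,s)$ has $|\pi|\ge(2J-\delta)(t-s)+Ld(x,y)-\delta L$.*

*(b) If the path stays at distance at least $\varepsilon$ from all bottlenecks, $2J-\delta$ can be replaced by $2J+g$.*

*(c) $G(x_k,s;x_k,t)\le(2J+\delta)(t-s)+\tau_0$, in the full lane and in any cell of $x_k$.*

*(d) For all $x,y$ there is $\tau\le CL$ with $G(y,s;x,s+\tau)\le2J\tau+Ld(x,y)+\delta L$.*

*Proof.* (a) Choose a continuous function $u$ with $|u|\le\Delta$, $u(0)=\Delta(0)$ and $u(1)=-\Delta(1)$, close in $L^1$ to $\Delta$ or to $-\Delta$. Cut the path into blocks of duration $\tau_0$. On a block starting at $z$, apply (4) with $u=u(z)$ and $r=4J/(1-u^2)-o(1)$. The boundary conditions of (4) hold because $\rho_-(0)\le\alpha$ and $\rho_-(1)\le\beta$. Summing over blocks gives
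$$|\pi|\ge2J(t-s)+L\int_y^xu-o(t-s+L).$$
The appropriate choice of sign proves (a).

(b) The allowed region is a finite union of closed intervals. On them $q/4$ exceeds $J$ by a positive amount, and so do $J_{\rm in}$ and $J_{\rm out}$ if the corresponding end is included. Repeat the proof of (a) with a slightly larger $J$.

(c) Keep only $n$ bonds adjacent to $x_k$, on a side where $q$ tends to $q(x_k)$. By (F1), their current is below $J+\delta/4$ for large fixed $n$ and large $L$. Now use (P2) and (P3).

(d) Take a continuous $\hat q$, exceeding $q$ by at least a positive constant, such that $\hat\Delta=(1-4J/\hat q)^{1/2}$ is close to $\Delta$ in $L^1$. Cut the segment from $y$ to $x$ into pieces of $\tau_0$ bonds. Allot to the piece at $z$ the time $\tau_z=\tau_0/[\hat q(z)\hat\Delta(z)]$. All rates within reach are below $\hat q(z)$. By (P2) and (F2), the piece costs at most $2J\tau_z+\hat\Delta(z)\tau_0+o(\tau_0)$. The leftover piece, and the $O(1)$ pieces within reach of an end of the lane, are crossed in zero time using the Lipschitz bound. Subadditivity gives (d). ∎

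In particular, the current of the lane and every $c_k$ tend to $J$. Let $S_k(s,t)$ denote $G(x_k,s;x_k,t)$ computed in a cell of $x_k$. By (P2), every solution on the full lane obeys
$$H(x_k,t)-H(x_k,s)\le S_k(s,t).\tag{5}$$

**Lemma 2.** *W.o.p., $S_k$ is the same for any two cells of $x_k$.*

*Proof.* It suffices to confine the geodesic for $S_k(s,t)$ to within any fixed distance $\varepsilon$ of $x_k$. Suppose it reaches distance $\varepsilon$. Take $\varepsilon'\ll\varepsilon$, and consider the maximal interval around that moment, of duration $\tau$, during which its distance is at least $\varepsilon'$.

Applying (b) before and after that moment shows that this piece costs at least $(2J+g)\tau+bL$. Here $b>0$ depends only on $\varepsilon$, once $\varepsilon'$ and $\delta$ are small. On the other hand, its cost is a height difference, which by (c) is at most $(2J+g)\tau+2\varepsilon'L+o(L)$. This also holds if the piece ends at time $s$, since the wedge is smallest at $x_k$. For small $\varepsilon'$ the bounds contradict each other. ∎

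In a cell of radius $\varepsilon$, $S_k(s,t)$ is within $O(\varepsilon L)$ of the increment of any solution. By (P4), over a time $t$ it has mean $2c_kt+O(\varepsilon L)$ and standard deviation $2\sigma_k\sqrt t+O(\varepsilon L)$. Taking $t$ to be a large power of $L$ shows that $c_k$ and $\sigma_k$ depend on the cell only through terms smaller than any power of $1/L$. Since $\varepsilon$ is arbitrary, $\mathbb ES_k(s,t)=2c_k(t-s)+o(L)$.

### C. The stationary profile

Call a nonempty set $A$ of bottlenecks *active* if, for some $0<\gamma<1$,
$$c_j-c_k\ge L^{-1+\gamma}\qquad\text{for all }k\in A,\ j\notin A.$$
The set of all bottlenecks is always active.

**Proposition 3.** *Let $A$ be active and $\delta>0$. In the stationary process, w.o.p.:*

*(a) For all $x$ and $t$,*
$$\Big|H(x,t)-\min_{k\in A}\big[H(x_k,t)+Ld(x_k,x)\big]\Big|\le\delta L.\tag{6}$$

*(b) Let $k\in A$. If $H(x_k,\cdot)\le H(x_j,\cdot)+Ld(x_j,x_k)-\delta L$ throughout $[s,t]$ for all other $j\in A$, then*
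$$H(x_k,t)-H(x_k,s)\ge S_k(s,t)-\delta L.$$

*Proof.* Let $U_j$ be the $\varepsilon$-neighbourhood of $x_j$, and fix $k\in A$. We first show that a path from $(x,t)$ to $(y,s)$ that avoids $U_j$ for all other $j\in A$ satisfies
$$|\pi|\ge S_k(s,t)+Ld(x,y)-C\varepsilon L,\tag{7}$$
with $C$ independent of $\varepsilon$. If the path also avoids $U_k$, the term $L^{-1+\gamma}(t-s)$ can be added on the right.

Split the path into stays and transits. A *stay* runs from an entrance into some $U_j$ to the last moment in $U_j$ before the path enters another neighbourhood or ends. The remaining pieces are *transits*.

A stay during $[s',t']$ lies in a cell of $x_j$, so it costs at least $S_j(s',t')-3\varepsilon L$. For $j\notin A$, the means found above and (P3) give
$$S_j(s',t')\ge S_k(s',t')+L^{-1+\gamma}(t'-s')-\varepsilon L,$$
with failure probability at most $4e^{-bL^\gamma}$ for some $b>0$. By Lemma 1(b,c), a transit from $x'$ to $y'$ costs at least
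$$S_k(s',t')+L^{-1+\gamma}(t'-s')+Ld(x',y')-2\varepsilon L.$$

Let $\mathcal D\ge d(x,y)$ be the sum of the $d$-distances between the endpoints of all pieces. Each transit except the first and last joins different neighbourhoods. Hence there are $O(1+\mathcal D)$ pieces, and their errors total $O(\varepsilon(1+\mathcal D)L)$. Subadditivity of $S_k$ now gives (7) and its strengthened form.

*Lower bound in (6).* Follow the geodesic from $(x,t)$ until it first enters some $U_k$ with $k\in A$, say at time $s$. By (5), the cost of any piece of a geodesic is at most $S_k+2L$. The strengthened form of (7) therefore gives $t-s\le3L^2$. Then (7) and (5) give
$$H(x,t)\ge H(x_k,s)+S_k(s,t)+Ld(x_k,x)-C'\varepsilon L\ge H(x_k,t)+Ld(x_k,x)-C'\varepsilon L.$$

*Upper bound in (6).* Let $s=t-2CL$, with $C$ from Lemma 1(d), and let the geodesic from $(x_k,t)$ reach $(y,s)$. Travel from $y$ to $x_k$, wait there, and travel to $x$. Lemma 1(c,d) gives
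$$H(x,t)\le H(y,s)+2J(t-s)+Ld(y,x_k)+Ld(x_k,x)+3\delta L.$$
By Lemma 1(a), the first three terms sum to at most $H(x_k,t)+\delta L$. Since $\delta$ is arbitrary, (6) follows.

*Part (b).* Take $\varepsilon\ll\delta$ and follow the geodesic from $(x_k,t)$. Suppose it first enters the neighbourhood $U_j$ of another active bottleneck at a time $s'\ge s$. Then (7) and the hypothesis give
$$H(x_k,t)\ge H(x_k,s')+S_k(s',t)+(\delta-C'\varepsilon)L,$$
contradicting (5). So it reaches some $(y,s)$ without doing so, and (7) applies. Finally, (6) with an arbitrarily small error gives $H(y,s)+Ld(x_k,y)\ge H(x_k,s)-\varepsilon L$. This proves (b). ∎

Height slopes $\pm\Delta$ correspond to densities $\rho_\mp$. So if $A=\{k\}$, the profile converges to $\rho_+$ on the left of $x_k$ and to $\rho_-$ on its right. This proves the mean-field LD and HD profiles, and the MC profile when $q$ has a single global minimum.

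### D. Several global minima

Call an interior bottleneck *regular* if $q(x)-q_{\min}\sim a_k|x-x_k|^{p_k}$ as $x\to x_k$, with $a_k,p_k>0$. Call $x_k$ *flatter* than $x_j$ if $p_k>p_j$, or if $p_k=p_j$ and $a_k<a_j$.

**Theorem 1.** *A regular bottleneck has*
$$c_k-J=L^{-p_k/(p_k+1)+o(1)}.\tag{8}$$
*If all bottlenecks are regular, the flattest ones form an active set. In particular, if one is flatter than all others, the profile converges to $\rho_+$ on its left and $\rho_-$ on its right.*

We first need a lower bound on the current.

**Lemma 4.** *Fix $0<\gamma<1/20$. Consider a lane of length polynomial in $M$, with bounded rates, containing the bonds $|i|\le2M$. Suppose all rates are at least $1$, and those with $|i|>M$ are at least $1+\omega$, where $\omega=M^{-1+10\gamma}$. For large $M$, its current is at least $\frac14+\frac1{20M}$.*

*Proof.* Here w.o.p. refers to $M$. Let $\tau=M^{3/2+\gamma}$, and let $m$ be the least cost of any path during $[0,\tau]$. Summing over successive time blocks in (2) gives $2c\ge\mathbb Em/\tau$.

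Consider a path of duration $t\le\tau$ and displacement $j$, through rates at least $r\in[1,2]$. By (P1) and (F2), w.o.p.
$$|\pi|\ge\tfrac r2(1-u^2)t+u|j|-M^{1/2+\gamma}\qquad(0\le u\le\tfrac13).\tag{9}$$
For $|j|>0.9rt$ or $t<M^{1/4}$, this follows instead from $|\pi|\ge|j|$. For $t\le M^{3/2-\gamma}$, the error term can be reduced to $M^{1/2}$.

A path avoiding $|i|\le M$ costs at least $(1+\omega)\tau/2-M^{1/2+\gamma}$. A path visiting both $|i|\le M$ and $|i|>2M$ has a piece of displacement $M$ inside $|i|>M$. Apply (9) to that piece with $r=1+\omega$ and $u=\sqrt\omega/2$, and to the other two pieces with $r=1$ and $u=0$. Both kinds of path therefore cost at least $\tau/2+M^{1/2+4\gamma}$.

The remaining paths lie in the strip $|i|\le2M$. Let $H'$ be the stationary solution on this strip with all clocks thinned to rate $1$, and put $Y=H'(0,\tau)-H'(0,0)$. By (F1),
$$\mathbb EY\ge\frac\tau2+\frac{\tau}{6M}.$$
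Since $\mathsf D$ and $\mathsf E$ have norm $2$, each configuration on these $n=4M$ sites has probability at most $2^n/C_{n+1}=O(n^{3/2}2^{-n})$. So w.o.p. $H'$ varies by at most $M^{1/2+\gamma/2}$ across the strip. By (P1), paths in the strip cost at least $Y-2M^{1/2+\gamma/2}$.

To bound $Y$ from above, cut $[0,\tau]$ into $\lceil M^{2\gamma}\rceil$ equal intervals, of length $t\le M^{3/2-\gamma}$. On each, the unit-rate wedge on $\mathbb Z$ grows at the origin by at most $t/2+M^{1/2}$, by (F2). Its geodesic cannot reach distance $M$: by (9) with $u=M/t$, that would cost at least $t/2+M^2/(2t)-2M^{1/2}$. The same growth bound thus holds in the strip, and $Y\le\tau/2+2M^{1/2+2\gamma}$ w.o.p.

It follows that w.o.p. all three kinds of path cost at least $Y-2M^{1/2+\gamma/2}$. Since $\tau/M=M^{1/2+\gamma}$, taking expectations proves the lemma. ∎

*Proof of Theorem 1.* Choose the time unit so that $q_{\min}=1$. Let $c(\lambda)$ be the current of the lane $|i|\le\varepsilon L$ with mean waiting times
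$$1/r_i=\max\big(1-\lambda|i/L|^p,\tfrac12\big).$$
Put $n=(L^p/\lambda)^{1/(p+1)}$, with $\lambda$ between a positive constant and $L^{p/2}$. Keeping only the bonds $|i|\le n$ gives $c(\lambda)\le\frac14+O(1/n)$ by (F1). Lemma 4 applies with $M=n^{1+\eta}$ for every small $\eta>0$. Hence
$$c(\lambda)-\tfrac14=n^{-1+o(1)}.\tag{10}$$

For $\lambda'<a_k<\lambda''$ and small $\varepsilon$, the rates of the cell of $x_k$ lie between those of the lanes $\lambda'$ and $\lambda''$, up to factors $1+O(L^{-p})$ due to rounding. So (10) proves (8). It also proves the required gap between minima of different orders.

For equal orders, take $a_k<\lambda_1<\lambda_2<a_j$. The time of any given hop is a maximum of sums of independent unit exponentials multiplied by the $1/r_i$. Thus $1/c$ is increasing and convex in the $1/r_i$, and hence convex in $\lambda$. With $\Lambda=L^\eta$, convexity and (10) give
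$$\frac1{c(\lambda_1)}-\frac1{c(\lambda_2)}\ge\frac{\lambda_2-\lambda_1}{\Lambda}\Big[\frac1{c(\lambda_2)}-\frac1{c(\Lambda)}\Big]\ge L^{-p/(p+1)-\eta}.$$
For small $\eta$ this exceeds both $L^{-1}$ and $L^{-p}$ by a power of $L$. Proposition 3 completes the proof. ∎

Unless the flattest minima tie, the jumps predicted in Ref. [6] are therefore absent from the stationary state. For $p=1$, the exponent $1/2$ agrees with the one measured in Ref. [5] for a linear rate with its minimum at an end of the lane.

## IV. Delocalised domain walls

### A. Law of the wall

Suppose that two bottlenecks $x_1<x_2$ form an active set. Define
$$D=d(x_1,x_2),\qquad T=\frac{L^2}{\sigma_1^2+\sigma_2^2},\qquad \kappa_L=\frac{2L(c_1-c_2)}{\sigma_1^2+\sigma_2^2}.\tag{11}$$
By (3), $T$ lies between constant multiples of $L^2$ and $L^3$. Let $\rho^X$ be the profile equal to $\rho_+,\rho_-,\rho_+,\rho_-$ on $(0,x_1)$, $(x_1,X)$, $(X,x_2)$, $(x_2,1)$ respectively.

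**Theorem 2.** *Suppose $\kappa_L\to\kappa\in[-\infty,\infty]$, as always holds along a subsequence. The stationary profile converges in law to $\rho^X$, where $X$ has density*
$$P(x)=\frac{\kappa\,\Delta(x)\,e^{-\kappa d(x_1,x)}}{1-e^{-\kappa D}},\qquad x_1<x<x_2.\tag{12}$$
*The mean profile between the bottlenecks converges to*
$$\rho(x)=\rho_-(x)+\Delta(x)\,\frac{1-e^{-\kappa d(x_1,x)}}{1-e^{-\kappa D}}.\tag{13}$$
*For $\kappa=0$ these are read as limits. For $\kappa=+\infty$ we have $X=x_1$, and for $\kappa=-\infty$ we have $X=x_2$. For finite $\kappa$, in time units $T$, the wall coordinate $d(x_1,X)$ converges to stationary reflected Brownian motion on $[0,D]$ with unit variance and drift $-\kappa/2$.*

*Proof.* Define the wall coordinate by
$$y(t)=\frac D2+\frac{H(x_2,t)-H(x_1,t)}{2L}.$$
By (6), $y$ lies in $[-\delta,D+\delta]$, and the profile is close to $\rho^X$ with $d(x_1,X)=y$.

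*The driving process.* Take cells whose radius tends to zero slowly enough that Lemma 2 and its consequences still hold with probability tending to one. Run them with the same clocks as the lane, from independent stationary states. Let $Z(t)$ be the increment of $(\Phi_2-\Phi_1)/(2L)$ over $[0,t]$, with $\Phi_k$ from (P4). Then $Z$ is independent of $y(0)$, and uniformly
$$Z(t)-Z(s)=\frac{S_2(s,t)-S_1(s,t)}{2L}+o(1).$$
Up to a negligible change of $\kappa_L$, we have $Z(tT)=N(t)-\kappa_Lt/2$. Here $N$ is a martingale with jumps $O(1/L)$, and $\mathbb EN(t)^2=t+o(1)$ because the cells use disjoint clocks.

Changing the initial states of the cells changes $N$ by $o(1)$, by (P2) and (P4). Its predictable variation therefore has $\mathbb E\langle N\rangle_t=t+o(1)$ uniformly in the initial state. By the Markov property,
$$\mathbb E\langle N\rangle_t^2=2\,\mathbb E\int_0^t\big(\langle N\rangle_t-\langle N\rangle_s\big)\,d\langle N\rangle_s\le2t^2+o(1).$$
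Splitting $[0,t]$ into $m$ equal parts and applying both estimates to each gives $\mathbb E(\langle N\rangle_t-t)^2\le2t^2/m+o(1)$. Thus $\langle N\rangle_t\to t$, and $N$ converges to standard Brownian motion [19].

*Reflection.* By (5) and Proposition 3(b), the increment of $y-Z$ is at most $\delta$ over any interval on which $y\ge\delta$. It is at least $-\delta$ over any interval on which $y\le D-\delta$.

Let $\hat y$ be the Skorokhod reflection of $Z$ in $[0,D]$, started at the point nearest to $y(0)$. While $y-\hat y>2\delta$, we have $y>\delta$ and $\hat y<D$. During such an interval $\hat y-Z$ cannot decrease, so $y-\hat y$ grows by at most $\delta$. The opposite sign is symmetric, and all jumps are $O(1/L)$. Hence $|y-\hat y|\le4\delta$ throughout, with probability tending to one.

For finite $\kappa$, continuity of the Skorokhod map [13] shows that every subsequential limit of $y(tT)$ is the stated reflected Brownian motion. The limit is stationary because $y$ is. Its one-time law is therefore the unique invariant law, with density proportional to $e^{-\kappa y}$. Changing variables gives (12), and averaging $\rho^X$ gives (13).

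For $\kappa=\pm\infty$, use the shorter time unit $2T/|\kappa_L|$. Then $Z(t)\to\mp t$, and the only invariant law of the reflected motion is the point mass at the corresponding end. ∎

The distribution (12) is linear in $\Delta$, rather than quadratic as proposed in Ref. [8]. Also, where $q$ jumps, the envelope (13) jumps too, unless the wall is equally likely to be on either side.

### B. LD-HD coexistence

Let $\alpha,\beta<\frac12$ and $J_{\rm in}=J_{\rm out}<q_{\min}/4$. The bottlenecks are $x_1=0$ and $x_2=1$. Write $\Delta_0=1-2\alpha$ and $\Delta_1=1-2\beta$.

**Theorem 3.** *Suppose $q$ is differentiable at both ends, $\alpha_L=\alpha+\alpha'/L$ and $\beta_L=\beta+\beta'/L$. Then Theorem 2 holds with $T\sim L^2/[J(\Delta_0+\Delta_1)]$ and*
$$\kappa=\frac{2}{J(\Delta_0+\Delta_1)}\left[\frac{q'(0)\chi(\alpha)^2}{\Delta_0^2}+\frac{q'(1)\chi(\beta)^2}{\Delta_1^2}+q(0)\Delta_0\alpha'-q(1)\Delta_1\beta'\right].\tag{14}$$

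*Proof.* Write $\chi=\chi(\alpha)$. We show that whenever the entry is a bottleneck and $\alpha<\frac12$,
$$c_1=J+\frac1L\Big[q(0)\Delta_0\alpha'+\frac{q'(0)\chi^2}{\Delta_0^2}\Big]+o(1/L),\qquad \sigma_1^2\to J\Delta_0.\tag{15}$$
Particle-hole symmetry gives the analogous result at the exit, with $-q'(1)$ in place of $q'(0)$. Substitution in (11) then gives (14).

*Shortening the cell.* Let $\ell=\lfloor L^{1/5}\rfloor$. Form a short lane from the bonds $0,\dots,\ell$, changing the last rate to $(1-\alpha)q(0)$. Consider a geodesic for $G(0,s;0,t)$, either in this lane or in a small cell of the entry.

By (4) with $u=0$, an excursion from bond $0$ of duration $\tau\ge\tau_0$ costs at least $(q(0)/2-\delta)\tau$. As in Lemma 2, it costs at most $(2J+\delta)\tau+\tau_0$; the proof of Lemma 1(c) applies to both lanes. Since $2J<q(0)/2$, all excursions last $O(\tau_0)$ and never reach bond $\ell$. So the two lanes have the same $G$ w.o.p., and the same $c$ and $\sigma$ up to negligible errors.

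*Linearisation.* Compare the short lane, with stationary law $\mu$, to the uniform lane with rates $r^0=q(0)(\alpha,1,\dots,1,1-\alpha)$. The latter has current $J$ and Bernoulli law $\nu$. Let $\Phi$ and $w_i$ refer to the uniform lane. In the short lane, $\Phi$ has drift $2J+F$, where
$$F=\sum_i(r_i-r_i^0)w_i=O(\ell/L).$$
Hence, exactly, $c=J+\frac12\langle F\rangle_\mu$. In particular $\partial c/\partial r_i=\frac12\langle w_i\rangle_\nu$ at $r^0$.

Up to time $t_1=\ell\log^2L$, the two processes can be coupled to agree except with probability $O(t_1\ell^2/L)$. By (F3), the short lane therefore mixes within time $t_1$, and $\|\mu-\nu\|_{\rm TV}=O(\ell^3\log^2L/L)$. Replacing $\mu$ by $\nu$ in $\langle F\rangle$ costs $O(\ell^4\log^2L/L^2)=o(1/L)$. Thus
$$c=J+\sum_i(r_i-r_i^0)\frac{\partial c}{\partial r_i}+o(1/L).\tag{16}$$

The martingale part of $\Phi$ has variance rate $\langle\sum_ir_iw_i^2\rangle_\mu$, which tends to $4J\Delta_0$ by (3) and (F3). The time integral of $F$ has variance rate $O(t_1\ell^2/L^2)=o(1)$. So $\sigma_1^2\to J\Delta_0$.

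*Response of the current.* The derivatives do not depend on the time unit, so take $q(0)=1$. Write $\Phi=H(0)+2f(n)$. The generator $\mathcal L$ of the uniform lane satisfies $\mathcal Lf=\alpha(n_1-\alpha)$. Exchange invariance of $\nu$ gives
$$\frac{\partial c}{\partial r_i}=\langle(n_{i+1}-n_i)f\rangle_\nu,\qquad 0<i<\ell.$$

The adjoint $\mathcal L^*$ with respect to $\nu$ is the mirror image of $\mathcal L$. The mirror image $\tilde f$ of $f$ therefore solves $\mathcal L^*\tilde f=\alpha(n_\ell-\alpha)$. Now let $\psi$ be the derivative of the stationary density relative to $\nu$ with respect to the exit rate $\beta$, at $\beta=1-\alpha$. Differentiating the stationarity condition gives $\mathcal L^*\psi=(n_\ell-\alpha)/(1-\alpha)$. Thus $\tilde f=\chi\psi+\text{const}$, and
$$\frac{\partial c}{\partial r_i}=\chi\,\partial_\beta\langle n_{\ell-i}-n_{\ell-i+1}\rangle\big|_{\beta=1-\alpha}.$$

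Put $\mathsf C=\mathsf D+\mathsf E$. Since $\mathsf{DE}-\mathsf{ED}=|0\rangle\langle0|$, (F1) gives
$$\langle n_{\ell-i}-n_{\ell-i+1}\rangle=\frac{1-\xi\zeta}{Z_\ell}\,\langle W|\mathsf C^{\ell-i-1}|0\rangle\langle0|\mathsf C^{i-1}|V\rangle,$$
where $Z_\ell=\langle W|\mathsf C^\ell|V\rangle/\langle W|V\rangle$ is a polynomial in $\xi$ and $\zeta$. At $\beta=1-\alpha$ we have $\xi\zeta=1$, $Z_\ell=\chi^{-\ell}$ and $\partial_\beta(1-\xi\zeta)=1/\chi$. Therefore
$$\frac{\partial c}{\partial r_i}=\chi^2R_{\ell-i-1}Q_{i-1},\qquad R_m=\chi^m\langle W|\mathsf C^m|0\rangle,\quad Q_m=\chi^m\langle0|\mathsf C^m|V\rangle.\tag{17}$$

Here $R_m$ is the probability that a walk from $0$ stays nonnegative for $m$ steps, when its steps $+1,0,-1$ have probabilities $(1-\alpha)^2,2\chi,\alpha^2$. It decreases to $\Delta_0/(1-\alpha)^2$. Similarly $Q_m=\Pr(\theta>m)$, where $\theta$ is the time at which the mirrored walk first reaches $-1$.

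The mirrored walk has drift $-\Delta_0$ and step variance $2\chi$. So $\mathbb E\theta=1/\Delta_0$ and $\operatorname{Var}\theta=2\chi/\Delta_0^3$, which give $\frac12\mathbb E\,\theta(\theta+1)=(1-\alpha)^2/\Delta_0^3$. By dominated convergence,
$$\sum_{0<i<\ell}\frac{\partial c}{\partial r_i}\to\alpha^2,\qquad \sum_{0<i<\ell}i\,\frac{\partial c}{\partial r_i}\to\frac{\chi^2}{\Delta_0^2}.\tag{18}$$

Differentiating $c=\chi$ along $\alpha+\beta=1$ gives $\partial c/\partial r_0-\partial c/\partial r_\ell=\Delta_0$. Homogeneity of $c$ and (18) give
$$\alpha\,\frac{\partial c}{\partial r_0}+(1-\alpha)\frac{\partial c}{\partial r_\ell}\to\chi-\alpha^2=\alpha\Delta_0.$$
Hence $\partial c/\partial r_0\to\Delta_0$. Inserting this, (18) and $r_i-r_i^0=[q'(0)+o(1)]\,i/L$ into (16) proves (15). ∎

For $q\equiv1$ and $\alpha'=\beta'=0$, we recover the uniform wall of Refs. [3,4]. For $q(x)=1/(1+x)$, studied in Ref. [8], and $\alpha'=\beta'=0$, we find
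$$\kappa=-\frac{2J}{\Delta_0+\Delta_1}\Big(\frac1{\Delta_0^2}+\frac1{\Delta_1^2}\Big)<0.$$
The wall is thus biased towards the exit at order one, on the coexistence line itself. Equation (14) also shows that lattice conventions matter. An entry rate $\alpha q(1/L)$ in place of $\alpha q(0)$ corresponds to $\alpha'=\alpha q'(0)/q(0)$.

### C. LD-MC and HD-MC coexistence

Let $\alpha<\frac12$, with $q$ differentiable at $0$. Let the bottlenecks be the entry and one global minimum $x_2$ of $q$. If $x_2=1$, take $\beta_L\ge\frac12$. The HD-MC case follows by particle-hole symmetry.

**Corollary 4.** *If $\alpha_L=\alpha+O(1/L)$, then $\kappa=-\infty$. The profile converges to $\rho_-$ on the whole lane, and there is no DDW.*

*Proof.* A cell of $x_2$ with radius $\varepsilon$ has at most $2\varepsilon L$ sites. Its rates are at least $q_{\min}$, except for the exit rate, which is at least $q_{\min}/2$. By (F1), $\liminf L(c_2-J)\ge J/(4\varepsilon)$. Since $\varepsilon$ is arbitrary, $L(c_2-J)\to\infty$. But $c_1=J+O(1/L)$ by (15), and the $\sigma_k^2$ are bounded by (3). ∎

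A DDW on $(0,x_2)$ does exist at an entry rate that depends on $L$. For fixed $L$, $\kappa_L$ is continuous in $\alpha_L$, and it tends to $+\infty$ at any fixed entry rate slightly above $\alpha$. So every finite $\kappa$ is attained along some sequence $\alpha_L\to\alpha$, and Theorem 2 applies.

To locate this sequence, note that $1/c_1$ is convex in $1/\alpha_L$ and converges to a smooth function. Its derivative therefore converges locally uniformly, and
$$\alpha_L-\alpha\sim\frac{c_2-J}{q(0)\Delta_0}.$$
At a regular minimum this shift is $L^{-p/(p+1)+o(1)}$. Its sign is consistent with Ref. [8], where the wall for $q=1/(1+x)$ is displayed at $\alpha=0.1522$, above the mean-field value $0.1464$.

### D. The triple point

Let $J_{\rm in}=J_{\rm out}=q_{\min}/4$, with all global minima regular and the other assumptions as in Theorem 3. By (8) and (15), the entry and exit form an active set. There is therefore a single wall, which passes through the minima, and its law is given by (12) and (14).

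For $q=1/(2-2|x-\frac12|)$ and $\alpha_L=\beta_L$, we have $\kappa=0$. Then (13) becomes
$$\rho(x)=\tfrac12+\sqrt2\,(x-\tfrac12)\,|x-\tfrac12|.$$
This happens to coincide with the envelope given in Ref. [8]. However, it is produced by one wall, and two walls are never present together in the limit.

### E. A DDW inside the MC phase

Case I of Ref. [8] has $q=1-(x-\frac12)^2$ and $\alpha,\beta\ge\frac12$. The bottlenecks are the two ends. By Theorem 2, every limit of the mean profile has the form (13), and is therefore continuous.

For $\alpha_L=\beta_L$, mirror-image cells have $c_1=c_2$ by particle-hole symmetry. Hence $\kappa=0$ and
$$\rho(x)=\rho_-(x)+\Delta(x)\,\frac{d(0,x)}{d(0,1)}.$$
The stationary mean thus has no jump from $1/4$ to $3/4$ at $x=\frac12$, contrary to Ref. [8]. Individual configurations do have a wall, which moves on the time scale $T\ge L^2/(c_1+c_2)\approx\frac83L^2$. For $L=10^4$ this exceeds the $10^7$ Monte Carlo steps reported there, which may explain the difference.

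## V. Summary and conclusions

When two bottlenecks compete in a nonuniform open TASEP, the number of particles between them performs a reflected Brownian motion on macroscopic scales. This fixes the wall distribution (12) and the envelope (13). The parameter $\kappa$ is controlled by finite-size corrections to the currents, which leading-order mean-field theory omits. We obtained it explicitly on the LD-HD line, at the triple point, on the mean-field LD-MC and HD-MC lines, and for mirror-symmetric lanes with two bottlenecks. The same corrections select the flattest global minimum in the MC phase.

Three questions remain open. We have not evaluated $\kappa$ for two equally flat minima without symmetry, as in Cases II and III of Ref. [8], although Theorem 2 applies to them. With three or more tied bottlenecks, Proposition 3 gives the possible profiles but not their weights. Finally, we have not determined the prefactor in (8).
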